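\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Go}{G^{(0)}}
\newcommand{\Gc}{G^{(2)}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Iso}{\operatorname{Iso}}

\title[Uniqueness and simplicity for twisted Steinberg algebras]{A short proof of the uniqueness and simplicity theorems for twisted Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Cuntz--Krieger uniqueness theorem, the simplicity criterion, and the graded uniqueness theorem for twisted Steinberg algebras over a field, due to Armstrong, Clark, Courtney, Lin, McCormick, and Ramagge. All three follow from one observation that involves neither the field nor the twist: in an effective ample Hausdorff groupoid, every nonempty compact open set can be cut down to a nonempty bisection by restricting ranges and sources.
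\end{abstract}

\maketitle

\section{Introduction}

Steinberg algebras \cite{Steinberg2010,CFST2014} are the ring-theoretic counterparts of the C*-algebras of ample groupoids. In \cite{ACCLMR}, Armstrong, Clark, Courtney, Lin, McCormick, and Ramagge deformed their multiplication by a locally constant $2$-cocycle $\sigma$, in the manner of Renault \cite{Renault1980}. Their main structural theorem concerns the resulting algebra $A_\F(G,\sigma)$ of an effective ample Hausdorff groupoid $G$ over a field $\F$. It says that every nonzero ideal contains the characteristic function of a nonempty compact open set of units, and that the algebra is simple exactly when $G$ is minimal \cite[Theorems~6.1 and~6.2]{ACCLMR}. There is also a graded version \cite[Theorem~7.2]{ACCLMR}. In this article we reprove these results, under the same hypotheses, by a shorter route.

Two methods are in common use for theorems of this kind. The first appears in \cite{BCFS2014,CEM2015,Steinberg2016} and is the one used in \cite{ACCLMR}. One expands an element of the ideal over disjoint bisections, translates it so that it is nonzero on the unit space, and splits off its diagonal part. The remainder is then removed by a separation lemma \cite[Lemma~3.1]{BCFS2014}, which needs a proof of its own. Bongcawel, Cabardo, and Clark \cite{BCC2026} adapt this method to discrete twists.

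The second method comes from the theory of crossed products and graded rings \cite{OS2008,OL2010}. Beuter, Gon\c{c}alves, \"Oinert, and Royer applied it to Steinberg algebras \cite[Theorem~3.4]{BGOR2019}, and Steinberg has recently used it for crossed product rings of ample groupoids, which include the twisted algebras \cite[Theorem~4.1]{Steinberg2026}. One takes an element of the ideal with a shortest expansion, translates one term into the diagonal, and computes commutators to show that the result centralises the diagonal. A separate argument then identifies the centraliser.

We borrow the idea of an extremal choice from the second method, but we apply it to sets. Restrict the ranges and sources in a compact open set until it is a union of as few bisections as possible, without becoming empty. No further restriction can remove one of these bisections and keep another. So they all induce the same partial homeomorphism, and effectiveness makes them equal. A function supported on a single bisection can be inverted pointwise, and that finishes the proof of uniqueness. There is no preliminary translation, no diagonal part, no separation lemma, no commutator, and no centraliser. The graded theorem follows directly from the same argument.

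The ingredients are familiar. That a bisection of an effective groupoid is determined by its partial homeomorphism is well known (see \cite[Section~2.2]{Steinberg2016}). Telling elements apart by which of their two-sided multiples vanish is a classical idea for congruence-free inverse semigroups; see Steinberg and Szak\'acs \cite[Section~2.1]{SS2021}, whose uniqueness theorem for untwisted algebras also covers non-Hausdorff groupoids. Our passage from uniqueness to simplicity is the usual one (compare \cite[Proposition~3.4]{Steinberg2016}). What we contribute is the proof of Lemma~\ref{lem:corner}, and its use in place of the steps described above.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the proofs of the Cuntz--Krieger uniqueness theorem (Theorem~\ref{thm:CK}) and the simplicity criterion (Theorem~\ref{thm:simple}), and Section~\ref{sec:graded} treats gradings (Theorem~\ref{thm:graded}). Section~\ref{sec:twists} is an independent supplement: it gives a condensed proof of the comparison between twists and $2$-cocycles in \cite{ACCLMR}, so that the theorems can be read in either picture.

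\section{Preliminaries}\label{sec:prelim}

In this section we collect the definitions that we need. Let $G$ be a nonempty Hausdorff \'etale groupoid, with unit space $\Go$, composable pairs $\Gc$, and range and source maps $r$ and $s$. The set $\Go$ is open, the maps $r$ and $s$ are open, and products of open sets are open. An open set on which $r$ and $s$ are injective is an open \emph{bisection}; we allow the empty set. We call $G$ \emph{ample} if its compact open bisections form a basis. In that case every compact open set is a finite union of them.

Write $\Iso(G)=\{\gamma\in G: r(\gamma)=s(\gamma)\}$. We call $G$ \emph{effective} if every open subset of $G$ contained in $\Iso(G)$ consists of units. A set $\Omega\subseteq\Go$ is \emph{invariant} if $r^{-1}(\Omega)=s^{-1}(\Omega)$, and $G$ is \emph{minimal} if $\varnothing$ and $\Go$ are its only open invariant sets.

For $S\subseteq G$ and compact open sets $U,V\subseteq\Go$, we call
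\[
USV=S\cap r^{-1}(U)\cap s^{-1}(V)
\]
a \emph{corner} of $S$. It is clopen in $S$, and a corner of a corner of $S$ is a corner of $S$. If $S$ is compact and open, then so are its corners, and $S=r(S)\,S\,s(S)$ is one of them.

Let $R$ be a discrete commutative unital ring. A \emph{continuous $2$-cocycle} is a locally constant map $\sigma\colon\Gc\to R^\times$ that equals $1$ whenever either argument is a unit, and satisfies $\sigma(\alpha,\beta)\sigma(\alpha\beta,\gamma)=\sigma(\alpha,\beta\gamma)\sigma(\beta,\gamma)$. For ample $G$, the \emph{twisted Steinberg algebra} $A_R(G,\sigma)$ consists of the locally constant functions $f\colon G\to R$ for which the open set $\supp(f)=\{\gamma:f(\gamma)\neq0\}$ is compact. Its product is
\[
(fg)(\gamma)=\sum_{\alpha\beta=\gamma}\sigma(\alpha,\beta)f(\alpha)g(\beta).
\]
In particular, $\supp(fg)\subseteq\supp(f)\supp(g)$, and for compact open $U,V\subseteq\Go$ we have
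\begin{equation}\label{eq:cut}
(1_Uf)(\gamma)=1_U(r(\gamma))\,f(\gamma)
\quad\text{and}\quad
(f1_V)(\gamma)=f(\gamma)\,1_V(s(\gamma)).
\end{equation}
Thus $\supp(1_Uf1_V)$ is the corner $U\supp(f)V$. Ideals are two-sided ring ideals. They are automatically submodules, since $\lambda f=(\lambda 1_U)f$ for $U=r(\supp(f))$.

\section{Cuntz--Krieger uniqueness and simplicity}\label{sec:main}

In this section we prove the two main results. Here and in Section~\ref{sec:graded}, $\F$ is a discrete field, $G$ is an ample Hausdorff groupoid, $\sigma\colon\Gc\to\F^\times$ is a continuous $2$-cocycle, and $A=A_\F(G,\sigma)$.

\begin{thm}[Cuntz--Krieger uniqueness theorem]\label{thm:CK}
Assume that $G$ is effective. A homomorphism $\pi$ from $A$ to a ring $Q$ is injective if and only if $\pi(1_W)\neq0$ for all nonempty compact open $W\subseteq\Go$.
\end{thm}

The proof uses two lemmas. In the first, the reader may take $H=G$ until Section~\ref{sec:graded}.

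\begin{lemma}\label{lem:corner}
Let $S\subseteq G$ be nonempty, compact, and open, with $S^{-1}S$ contained in an effective open subgroupoid $H$ of $G$. Then some corner of $S$ is a nonempty bisection.
\end{lemma}

\begin{proof}
Choose a nonempty corner $K$ of $S$ and a decomposition $K=B_1\cup\dots\cup B_n$ into compact open bisections, with $n$ as small as possible over all such choices. For compact open $U,V\subseteq\Go$, the corner $UKV$ of $S$ is the union of the compact open bisections $UB_iV$. By the choice of $n$, these are all empty or all nonempty. In other words, the sets
\[
\{(r(\beta),s(\beta)):\beta\in B_i\}\subseteq\Go\times\Go,\qquad 1\le i\le n,
\]
all meet the same basic open sets $U\times V$. They are compact, hence closed, and so they are equal.

So each $\beta\in B_i$ has the same range and source as some $\alpha\in B_1$. Since $r$ is injective on $B_1$, the elements $\alpha^{-1}\beta$ obtained in this way make up all of $B_1^{-1}B_i$. This open set therefore lies in $\Iso(H)$, and so it consists of units. Hence $\beta=\alpha\in B_1$, and $K=B_1$.
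\end{proof}

\begin{lemma}\label{lem:invert}
If an ideal $I$ of $A$ contains a function $f$ whose support is a bisection $B$, then $1_{s(B)}\in I$.
\end{lemma}

\begin{proof}
Put $h(\beta^{-1})=\big(\sigma(\beta^{-1},\beta)f(\beta)\big)^{-1}$ for $\beta\in B$, and put $h=0$ off the compact open set $B^{-1}$. Then $h\in A$. Since $B$ is a bisection, the only pairs contributing to $hf$ are the pairs $(\beta^{-1},\beta)$ with $\beta\in B$, one for each point of $s(B)$. Each contributes $1$, so $1_{s(B)}=hf\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
Necessity is clear. Suppose that $0\neq f\in\ker(\pi)$. By Lemma~\ref{lem:corner} and \eqref{eq:cut}, the support of some $1_Uf1_V\in\ker(\pi)$ is a nonempty bisection $B$. Then $\pi(1_{s(B)})=0$ by Lemma~\ref{lem:invert}.
\end{proof}

\begin{thm}\label{thm:simple}
Assume that $G$ is effective. Then $A$ is simple if and only if $G$ is minimal.
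\end{thm}

\begin{proof}
Let $G$ be minimal, and let $I$ be a nonzero ideal. Applying Theorem~\ref{thm:CK} to $A\to A/I$ gives a nonempty compact open $W\subseteq\Go$ with $1_W\in I$. For each compact open bisection $B\subseteq r^{-1}(W)$ we have $1_B=1_W1_B\in I$, and so $1_{s(B)}\in I$ by Lemma~\ref{lem:invert}. These sets $s(B)$ cover $s(r^{-1}(W))$, which is nonempty, open, and invariant, and hence is $\Go$. Given $f\in A$, cover $s(\supp(f))$ by finitely many of them, say $V_1,\dots,V_m$. Replacing each $V_j$ by $V_j\setminus\bigcup_{k<j}V_k$ makes them disjoint and, by \eqref{eq:cut}, keeps $1_{V_j}$ in $I$. Then $f=\sum_j f1_{V_j}\in I$, so $I=A$.

Conversely, let $\Omega$ be an open invariant set with $\varnothing\neq\Omega\neq\Go$. The functions in $A$ supported in $s^{-1}(\Omega)=r^{-1}(\Omega)$ form an ideal, because $\supp(fg)\subseteq\supp(f)\supp(g)$. For compact open $V\subseteq\Go$, this ideal contains $1_V$ exactly when $V\subseteq\Omega$. So it is nonzero and proper.
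\end{proof}

\begin{remark}
The conclusion of Lemma~\ref{lem:corner}, for all $S$, characterises effectiveness. If $G$ is not effective, then, as $\Go$ is closed, there is a nonempty compact open bisection $B\subseteq\Iso(G)\setminus\Go$. For $\beta\in B$, a corner of $B\cup s(B)$ contains both $\beta$ and $s(\beta)$ or neither. So no nonempty corner of this set is a bisection.
\end{remark}

\section{Gradings and graded uniqueness}\label{sec:graded}

In this section we apply the same two lemmas to graded homomorphisms. Let $\Gamma$ be a discrete group with identity $e$, and let $c\colon G\to\Gamma$ be a continuous homomorphism. The clopen sets $G_t=c^{-1}(t)$ partition $G$ and satisfy $G_tG_u\subseteq G_{tu}$, and a compact set meets only finitely many of them. So the subspaces $A_t=\{f\in A:\supp(f)\subseteq G_t\}$ form a $\Gamma$-grading of $A$.

\begin{thm}[Graded uniqueness theorem]\label{thm:graded}
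Assume that $G_e$ is effective. A graded homomorphism $\pi$ from $A$ to a $\Gamma$-graded ring $Q$ is injective if and only if $\pi(1_W)\neq0$ for all nonempty compact open $W\subseteq\Go$.
\end{thm}

\begin{proof}
Necessity is clear. Since $\pi$ is graded, $\ker(\pi)$ contains the homogeneous components of its elements. So if $\ker(\pi)\neq\{0\}$, then it contains a nonzero $f\in A_t$ for some $t$. The set $S=\supp(f)$ satisfies $S^{-1}S\subseteq G_e$. By Lemma~\ref{lem:corner} with $H=G_e$, the support of some $1_Uf1_V\in\ker(\pi)$ is a nonempty bisection $B$. Then $\pi(1_{s(B)})=0$ by Lemma~\ref{lem:invert}.
\end{proof}

\section{Discrete twists and \texorpdfstring{$2$-cocycles}{2-cocycles}}\label{sec:twists}

In this section we recover \cite[Proposition~4.8 and Theorems~4.12 and~4.23]{ACCLMR}. Nothing above depends on it. The calculations are the standard ones for central extensions (compare \cite[Section~4]{Kumjian1986} and \cite[Proposition~3.5]{Steinberg2026}), and we claim no novelty for them.

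Let $G$ be a Hausdorff \'etale groupoid, let $R$ be a discrete commutative unital ring, and let $T\le R^\times$. A \emph{discrete twist} is a central extension
\[
\Go\times T\xrightarrow{\ i\ }\Sigma\xrightarrow{\ q\ }G
\]
of Hausdorff topological groupoids, all with unit space $\Go$, that is locally trivial for the action $z\cdot\varepsilon=i(r(\varepsilon),z)\varepsilon$. That is, over small open sets $B\subseteq G$ there are equivariant homeomorphisms $q^{-1}(B)\cong B\times T$ carrying $q$ to the first projection. Isomorphisms of twists are required to commute with $i$ and $q$. A continuous $T$-valued $2$-cocycle $\sigma$ gives the twist $G\times_\sigma T$, which is the space $G\times T$ with product $(\alpha,z)(\beta,w)=(\alpha\beta,\sigma(\alpha,\beta)zw)$. Two such cocycles are \emph{cohomologous} if their ratio is $b(\alpha)b(\beta)b(\alpha\beta)^{-1}$ for some continuous $b\colon G\to T$ equal to $1$ on $\Go$.

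If $q(\varepsilon)=q(\delta)$, write $\varepsilon/\delta$ for the unique $z\in T$ with $\varepsilon=z\cdot\delta$. This is a continuous function of $(\varepsilon,\delta)$, since in a local trivialisation it is division in $T$. A \emph{global section} is a continuous right inverse $P$ of $q$ that sends units to units. For such a $P$, put
\[
\sigma_P(\alpha,\beta)=\big(P(\alpha)P(\beta)\big)/P(\alpha\beta).
\]
For ample $G$, the algebra $A_R(G;\Sigma)$ consists of the locally constant $f\colon\Sigma\to R$ such that $f(z\cdot\varepsilon)=zf(\varepsilon)$ and $q(\supp(f))$ has compact closure. Its product is
\[
(fg)(\varepsilon)=\sum_{\beta\in G,\ s(\beta)=s(\varepsilon)}f(\varepsilon\tilde\beta^{-1})\,g(\tilde\beta),
\]
where $\tilde\beta$ is any lift of $\beta$; by equivariance, the choice of lift does not matter. If $R$ has an involution $a\mapsto\overline a$ that inverts $T$, then the involutions on $A_R(G;\Sigma)$ and $A_R(G,\sigma)$ are $f^*(\varepsilon)=\overline{f(\varepsilon^{-1})}$ and $f^*(\gamma)=\sigma(\gamma,\gamma^{-1})^{-1}\overline{f(\gamma^{-1})}$, respectively.

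\begin{thm}
Let $\Sigma$ be a discrete twist over $G$ with a global section $P$, and write $\sigma=\sigma_P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\sigma$ is a continuous $2$-cocycle, and $\Sigma\cong G\times_\sigma T$.
\item The cocycles induced by global sections of $\Sigma$ form the cohomology class of $\sigma$. This gives a bijection from isomorphism classes of twists admitting a global section onto cohomology classes.
\item If $G$ is ample, then $f\mapsto f\circ P$ is an isomorphism $A_R(G;\Sigma)\to A_R(G,\sigma^{-1})$. It preserves the involutions when they are defined.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), $\sigma$ is continuous because division is, and it is normalised because $P$ preserves units. The two bracketings of $P(\alpha)P(\beta)P(\gamma)$ give the cocycle identity. The continuous map $(\alpha,z)\mapsto z\cdot P(\alpha)$ is multiplicative by centrality, and it commutes with $i$ and $q$. It has the continuous inverse $\varepsilon\mapsto\big(q(\varepsilon),\varepsilon/P(q(\varepsilon))\big)$.

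For (b), division by $P$ shows that the global sections are exactly the maps $b\cdot P$ with $b\colon G\to T$ continuous and equal to $1$ on $\Go$. Moreover,
\[
\sigma_{b\cdot P}(\alpha,\beta)=\sigma(\alpha,\beta)\,b(\alpha)b(\beta)b(\alpha\beta)^{-1}.
\]
An isomorphism of twists carries a global section to one with the same cocycle, so the map on classes is well defined. It is injective by (a). It is surjective because the section $\alpha\mapsto(\alpha,1)$ of $G\times_\tau T$ induces $\tau$.

For (c), part (a) shows that $f\mapsto f\circ P$ is a linear bijection from the locally constant equivariant functions on $\Sigma$ to the locally constant functions on $G$, and $q(\supp(f))=\supp(f\circ P)$. The functions $fg$ and $f^*$ are equivariant, so it remains to evaluate them along $P$. Since $P(\alpha\beta)P(\beta)^{-1}=\sigma(\alpha,\beta)^{-1}\cdot P(\alpha)$, taking $\tilde\beta=P(\beta)$ gives
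\[
(fg)(P(\gamma))=\sum_{\alpha\beta=\gamma}\sigma(\alpha,\beta)^{-1}f(P(\alpha))\,g(P(\beta)).
\]
Since $P(\gamma)^{-1}=\sigma(\gamma,\gamma^{-1})^{-1}\cdot P(\gamma^{-1})$, we also have $f^*(P(\gamma))=\sigma(\gamma,\gamma^{-1})\overline{f(P(\gamma^{-1}))}$. These are the operations of $A_R(G,\sigma^{-1})$.
\end{proof}

\end{document}
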